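\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sO}{\mathscr O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fR}{\mathfrak R}
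\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\Hs}{\Higgs^{s}(C,D)}
\newcommand{\HO}{\Higgs^{\cO,s}(C,D)}
\newcommand{\HObar}{\Higgs^{\ov{\cO},s}(C,D)}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Symplectic leaves via a Chern number]{Symplectic leaves of meromorphic Hitchin systems via a Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

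\begin{abstract}
A theorem of J.~C.~Lee and S.~Lee states that the stable meromorphic Higgs bundles with residues in prescribed conjugacy classes form a single symplectic leaf of the Bottacin--Markman Poisson structure, and that the closure of this leaf is obtained by closing up the classes. We give a short proof. Irreducibility, which is the main point, follows from evaluating one Chern number twice, by a variant of an argument of Mukai. The proof uses no parabolic structures and no genericity assumption, and it is the same in every genus, rank and degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The moduli space of stable Higgs bundles on a smooth projective curve $C$ is a holomorphic symplectic variety, and it is the phase space of Hitchin's integrable system \cite{Hit87}. When the Higgs field may have simple poles along a divisor $D$, one obtains the moduli space $\Hs$ of stable pairs $(E,\Phi)$ with $\Phi\colon E\to E\otimes K_C(D)$. Bottacin \cite{Bot95} and Markman \cite{Mar94} constructed a Poisson structure on this space, whose Hamiltonian flows preserve the conjugacy classes of the residues of $\Phi$.

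\begin{question}
Do two stable meromorphic Higgs bundles with the same rank, degree and residue classes always lie on the same symplectic leaf?
\end{question}

Deformation theory shows that the leaves are the connected components of the loci with fixed residue classes, so the question asks whether these loci are connected. Lee and Lee \cite{LL26} answered it affirmatively by comparing them with moduli spaces of parabolic Higgs bundles. The aim of this paper is to answer it directly.

\subsection{Main results}
Fix a connected smooth projective curve $C$ of genus $g\geq 0$ over $\C$, a reduced divisor $D=p_1+\dots+p_n$ with $n\geq 1$, a rank $r\geq1$ and a degree $d$. Let $\cO=\cO_1\times\dots\times\cO_n$ be a product of conjugacy classes in $\mathfrak{gl}_r$ such that
\begin{equation}\label{eq:trace}
\sum_{i=1}^n\tr(A_i)=0\qquad\text{for }(A_1,\dots,A_n)\in\cO,
\end{equation}
as the residue theorem requires. Denote by $\HO$ and $\HObar$ the loci in $\Hs$ where the tuple $(\res_{p_i}\Phi)_i$ lies in $\cO$ and in its closure $\ov\cO$, respectively.

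\begin{theorem}[Proposition~\ref{prop:local}, Corollary~\ref{cor:leaves}, Theorem~\ref{thm:irreducible}]\label{thm:main}
Suppose that $\HO$ is non-empty. Then it is irreducible, it is a symplectic leaf of $\Hs$, and its closure in $\Hs$ is $\HObar$. In particular $\HObar$ is irreducible.
\end{theorem}

This is \cite[Theorem~1.3]{LL26}. The proof given there adds flags at the poles and lets the eigenvalues of the residues vary. A spectral correspondence on an iterated blow-up is used to show that the resulting family of parabolic moduli spaces is semi-projective. Its fibres then have the same cohomology, which reduces connectedness to the strongly parabolic case. That route assumes the existence of generic parabolic weights and of integral spectral curves \cite[Assumption~1.4, Proposition~4.6]{LL26}. We need neither. The further results of \cite{LL26}, on parabolic and Betti moduli spaces, are not used or reproved here.

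Related irreducibility theorems are known without genericity. For the trivial bundle on $\PP^1$ they come from Crawley-Boevey's work on quivers \cite{CB01,CB03}. For tame character varieties, Shu \cite{Shu26} recently proved irreducibility by combining non-abelian Hodge theory, variation of weights, multiplicative quiver varieties and point counting.

Our argument is as follows. View Higgs bundles as sheaves on a ruled surface, and let $\ov X$ be the closure of one component of $\HO$ in the projective moduli space of semistable sheaves. Every point $\cF$ of $\HO$ gives a three-term complex of vector bundles on a fixed generically finite cover of $\ov X$, and this complex degenerates exactly over $\cF$. By Porteous' formula, a certain Chern number is positive when $\cF$ is a general point of $\ov X$, and is zero when $\cF\notin\ov X$. By Riemann--Roch, this number does not depend on $\cF$. So every $\cF$ lies in $\ov X$.

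The idea of comparing a point on a component with a point off it is due to Mukai \cite{Muk87}. Kaledin--Lehn--Sorger \cite[Theorem~4.1]{KLS06} developed it for compact components of moduli spaces of stable sheaves on K3 and abelian surfaces. It is closely related to the formulas for the class of the diagonal of Ellingsrud--Str{\o}mme \cite{ES93} and Markman \cite{Mar02}. Markman already compactified Higgs moduli by sheaves on a ruled surface in order to find generators of their cohomology, and \cite{LL24} does the same in the irregular parabolic case. We make three changes to this method.
\begin{enumerate}
\item The residue condition enters through a single sheaf of finite length, as in Rains' description of leaves by restriction to an anticanonical curve \cite{Rai13}. The surface is never blown up.
\item The boundary of the component may be singular and may contain strictly semistable sheaves. We use only that its sheaves are semistable.
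\item Adding a line bundle to the three-term complex turns it into a two-term complex (Lemma~\ref{lem:chern}). This replaces the local analysis and blow-up computation of \cite{Mar02,KLS06}.
\end{enumerate}

The results we quote are the construction and deformation theory of the moduli spaces, the usual spectral correspondence, general facts from invariant theory, resolution of singularities, Grothendieck--Riemann--Roch and Porteous' formula.

\begin{remark}
For us $\Hs$ is the whole moduli space of stable pairs, whereas \cite{LL26} keeps one distinguished connected component of the semistable moduli space. The loci in Theorem~\ref{thm:main} are connected, so the statement under that convention follows. Higgs bundles without poles are covered by taking $n=1$ and $\cO=\{0\}$.
\end{remark}

\section{Poisson geometry}

Let $X$ be a smooth complex variety with a Poisson bivector $\pi$, and let $\pi^\sharp\colon T^*_X\to T_X$ be contraction with $\pi$. Only the image of $\pi^\sharp$ will matter; the Jacobi identity is not used in this paper.

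\begin{definition}
An injectively immersed complex submanifold $\Lambda\subset X$ is \emph{integral} if $T_x\Lambda=\im\pi^\sharp_x$ for all $x\in\Lambda$. A \emph{symplectic leaf} is a maximal connected integral submanifold.
\end{definition}

\begin{lemma}\label{lem:partition}
If $X$ is partitioned into integral submanifolds $X_j$, then its symplectic leaves are the connected components of the $X_j$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a connected integral submanifold and let $x\in\Lambda\cap X_j$. Choose functions $f_1,\dots,f_k$ near $x$ such that the vector fields $\pi^\sharp(df_i)$ give a basis of $\im\pi^\sharp_x$. These fields are tangent to both $\Lambda$ and $X_j$. Following their flows one after another from $x$ therefore parametrizes a neighbourhood of $x$ in $\Lambda$ without leaving $X_j$. Hence the disjoint sets $\Lambda\cap X_j$ are open in $\Lambda$, and $\Lambda$ lies in one connected component of one $X_j$.
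\end{proof}

\section{Meromorphic Higgs bundles}

This section proves the local part of Theorem~\ref{thm:main}. The tangent space computation goes back to \cite{Bot95,Mar94}; see also \cite[Section~3]{LL26}.

Put $L=K_C(D)$, $G=(\GL_r)^n$ and $\fg=(\mathfrak{gl}_r)^n$. Let $\fR\subset\fg$ be the hyperplane defined by \eqref{eq:trace}, so that $\cO$ is a $G$-orbit in $\fR$. Set
\begin{equation}\label{eq:zm}
z=nr^2-\dim\cO,\qquad m=r^2\deg L+2-z=2r^2(g-1)+2+\dim\cO .
\end{equation}
Thus $z$ is the dimension of the centralizer in $\fg$ of any element of $\cO$.

\subsection{The deformation theory}
We recall the following from \cite{Nit91,BR94}. The scheme $\Hs$ is quasi-projective and has a universal family \'etale locally. At a point $(E,\Phi)$ its tangent space is $\HH^1(C^\bullet)$, and its obstructions lie in $\HH^2(C^\bullet)$, where
\[
C^\bullet\colon\quad \sEnd(E)\xrightarrow{[\Phi,\cdot]}\sEnd(E)\otimes L
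\]
is in degrees $0$ and $1$. Serre duality gives $\HH^i(C^\bullet(-D))\cong\HH^{2-i}(C^\bullet)^*$. Up to sign, the Bottacin--Markman map $\pi^\sharp$ is the map $\HH^1(C^\bullet(-D))\to\HH^1(C^\bullet)$ induced by the inclusion of complexes.

The endomorphisms of a stable pair are scalars, and a non-zero scalar does not vanish on $D$. So $\HH^0(C^\bullet)=\C$ and $\HH^0(C^\bullet(-D))=0$, and by duality
\begin{equation}\label{eq:H2}
\HH^2(C^\bullet(-D))\cong\C,\qquad \HH^2(C^\bullet)=0 .
\end{equation}
Since $\chi(C^\bullet)=-r^2\deg L$, the space $\Hs$ is smooth of pure dimension $r^2\deg L+1$.

\subsection{Residue conditions}

\begin{proposition}\label{prop:local}
Let $\cO\subset\fR$ be any $G$-orbit.
\begin{enumerate}
\item $\HO$ is smooth and locally closed in $\Hs$. At each of its points it has dimension $m$ and tangent space $\im\pi^\sharp$.
\item The closure of $\HO$ in $\Hs$ is $\HObar$.
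\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions are \'etale local. Let $U\to\Hs$ be an \'etale chart with a universal family whose bundle is trivialized along $D\times U$. Taking residues gives a morphism $\mu\colon U\to\fR$, and the two loci pull back to $\mu^{-1}(\cO)$ and $\mu^{-1}(\ov\cO)$.

Let $u\in U$ and $A=\mu(u)$. The quotient $C^\bullet/C^\bullet(-D)$ is the complex $[A,\cdot]\colon\fg\to\fg$. By \eqref{eq:H2}, the long exact sequence of hypercohomology ends with
\[
T^*_uU\xrightarrow{\ \pi^\sharp\ }T_uU\xrightarrow{\ \rho\ }\fg/[A,\fg]\longrightarrow\C\longrightarrow 0 .
\]
A tangent vector is represented by a \v{C}ech cocycle $(s_{\alpha\beta},\psi_\alpha)$, where $\Phi+\varepsilon\psi_\alpha$ is the deformed Higgs field on the open set indexed by $\alpha$. The map $\rho$ takes the residues of the $\psi_\alpha$. In other words, $\rho$ is $d\mu_u$ modulo $[A,\fg]$. Its image therefore lies in the hyperplane $\fR/[A,\fg]$, and by the exact sequence it equals this hyperplane. That is,
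\begin{equation}\label{eq:transverse}
\im d\mu_u+[A,\fg]=\fR\qquad\text{for every }u\in U .
\end{equation}

Since $[A,\fg]$ is the tangent space to the orbit of $A$, this says that $\mu$ is transverse to every orbit in $\fR$. Hence $\mu^{-1}(\cO)$ is smooth of codimension $\dim\fR-\dim\cO=z-1$, with tangent space $\ker\rho=\im\pi^\sharp$. This proves (1).

By \eqref{eq:transverse} and equivariance, the morphism $G\times U\to\fR$, $(h,u)\mapsto h\mu(u)h^{-1}$, is smooth and hence open. Preimages under an open map commute with closures. So the closure of $G\times\mu^{-1}(\cO)$ is $G\times\mu^{-1}(\ov\cO)$, which proves (2).
\end{proof}

As $\cO$ runs over the orbits in $\fR$, the loci $\HO$ partition $\Hs$. Lemma~\ref{lem:partition} now gives the following.

\begin{corollary}\label{cor:leaves}
The symplectic leaves of $\Hs$ are the connected components of the loci $\HO$.
\end{corollary}

\section{Spectral sheaves}

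\subsection{Spectral sheaves and their moduli}
Let $\tau\colon Z\to C$ be the ruled surface obtained by adding a section at infinity $C_\infty$ to the total space $Z^\circ$ of $L$. The zero section $C_0$ satisfies $C_0^2=\deg L$. Put $\Delta=\tau^{-1}(D)$, and note that
\begin{equation}\label{eq:canonical}
K_Z|_{Z^\circ}\cong\tau^*(K_C\otimes L^{-1})|_{Z^\circ}\cong\sO_Z(-\Delta)|_{Z^\circ}.
\end{equation}

The spectral correspondence (\cite{BNR89}, \cite[II, Lemma~6.8]{Sim94}) says that $\tau_*$ is an equivalence, compatible with flat families, from pure one-dimensional sheaves on $Z$ with support in $Z^\circ$ to pairs $(E,\Phi\colon E\to E\otimes L)$. The Higgs field is multiplication by the fibre coordinate. The \emph{spectral sheaf} $\cE$ of $(E,\Phi)$ has the resolution
\[
0\longrightarrow(\tau^*E)(-C_0)\xrightarrow{\ s_0-s_\infty\Phi\ }\tau^*E\longrightarrow\cE\longrightarrow0,
\]
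where $s_0$ and $s_\infty$ are the equations of $C_0$ and $C_\infty$. Therefore
\begin{equation}\label{eq:ch}
\ch(\cE)=\tau^*\ch(E)\cdot(1-e^{-C_0})\in H^*(Z,\mathbb Q)
\end{equation}
depends only on $r$ and $d$, and $c_1(\cE)=rC_0$.

Fix $k>0$ so large that $H=C_\infty+k\,\tau^{-1}(p_1)$ is ample. Then $\chi(\cE(tH))=tk\rk E+\chi(E)$, and subsheaves of $\cE$ correspond to $\Phi$-invariant subsheaves of $E$. So $(E,\Phi)$ is stable if and only if $\cE$ is Gieseker stable for $H$. Let $M$ be the projective moduli space of $H$-semistable sheaves on $Z$ with Hilbert polynomial $P(t)=tkr+d+r(1-g)$; see \cite[I, Theorem~1.21]{Sim94} or \cite[Theorem~4.3.4]{HL10}. We identify $\Hs$ with the open subset of $M$ consisting of stable sheaves whose support misses $C_\infty$.

\subsection{Extension groups}
Let $\cF\in\HO$ be the spectral sheaf of $(F,\Psi)$. The residue identifies the fibre $L_{p_i}$ with $\operatorname{Spec}\C[\lambda]$. The restriction of $\cF$ to this fibre is the $\C[\lambda]$-module $F_{p_i}$, with $\lambda$ acting by $\res_{p_i}\Psi$. Consequently $\cF|_\Delta$ is isomorphic to a finite length sheaf $T$ which \emph{depends only on $\cO$}, and $\dim\End(T)=z$. By \eqref{eq:canonical}, the inclusion $F(-D)\subset F$ gives an exact sequence
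\begin{equation}\label{eq:restriction}
0\longrightarrow\cF\otimes K_Z\longrightarrow\cF\longrightarrow T\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:ext}
Let $\cF\in\HO$, and let $\cE$ be any semistable sheaf on $Z$ with Hilbert polynomial $P$.
\begin{enumerate}
\item The spaces $\Hom(\cE,\cF)$ and $\Hom(\cF,\cE)$ are one-dimensional if $\cE\cong\cF$, and are zero otherwise.
\item We have $\Ext^2(\cE,\cF)=\Ext^2(\cE,T)=0$, and there is an exact sequence
\[
\Ext^1(\cE,\cF)\longrightarrow\Ext^1(\cE,T)\longrightarrow\Hom(\cF,\cE)^*\longrightarrow0 .
\]
\item If $\cE\in\HO$, then $\chi(\cE,\cF)=-r^2\deg L$ and $\dim\Ext^1(\cE,T)=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero map in either direction between a stable and a semistable sheaf with the same Hilbert polynomial is an isomorphism, and stable sheaves are simple \cite[1.2.7, 1.2.8]{HL10}.

(2) The sheaf $\cF\otimes K_Z^{-1}$ is the spectral sheaf of $(F(D),\Psi)$. It is stable with Hilbert polynomial $P+nr>P$, so it has no non-zero map to $\cE$. By Serre duality, $\Ext^2(\cE,\cF)=0$ and $\Ext^2(\cE,\cF\otimes K_Z)\cong\Hom(\cF,\cE)^*$. Now apply $\Hom(\cE,-)$ to \eqref{eq:restriction}.

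(3) Riemann--Roch gives $\chi(\cE,\cF)=-c_1(\cE)\,c_1(\cF)=-r^2\deg L$ and $\chi(\cE,T)=0$. By (2), $\Ext^1(\cE,T)$ then has the same dimension as $\Hom(\cE,T)=\Hom(\cE|_\Delta,T)\cong\End(T)$.
\end{proof}

\section{Main results}

\subsection{A Chern number}
We use the following case of Porteous' formula \cite[Theorem~14.4]{Ful98}. Let $a\colon V\to B$ be a map of vector bundles on a smooth projective variety of dimension $m$, with $\rk B-\rk V=m-1$. Suppose that the set $S$ of points $y$ at which the map on fibres $a_y$ is not injective is finite. Then $c_m(B-V)$ is the class of a zero-cycle $\sum_{y\in S}n_y[y]$ with all $n_y>0$.

\begin{lemma}\label{lem:chern}
Let $Y$ be a smooth projective variety of dimension $m$, and let
\[
V^0\xrightarrow{\ a\ }V^1\xrightarrow{\ b\ }Q
\]
be a complex of vector bundles on $Y$ with $\rk V^1-\rk V^0-\rk Q=m-2$. Let $N$ be a line bundle such that $Q\otimes N^{-1}$ is globally generated. Suppose that $S\subset Y$ is a finite set such that
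\begin{enumerate}
\item $a_y$ is injective if and only if $y\notin S$;
\item $b_y$ is surjective for $y\notin S$, and $\dim\Coker b_y\leq1$ for $y\in S$.
\end{enumerate}
Then $\int_Yc_m(V^1-V^0-Q+N)$ is positive if $S\neq\emptyset$, and is zero if $S=\emptyset$.
\end{lemma}

\begin{proof}
Since $S$ is finite and $Q\otimes N^{-1}$ is globally generated, a general map $s\colon N\to Q$ surjects onto $\Coker b_y$ for every $y\in S$. Then $(b,s)\colon V^1\oplus N\to Q$ is surjective everywhere. Its kernel $B$ is a vector bundle of rank $\rk V^0+m-1$. As $ba=0$, we get a map $(a,0)\colon V^0\to B$, which fails to be injective exactly at the points of $S$. Apply Porteous' formula to this map, noting that $B-V^0=V^1-V^0-Q+N$ in $K$-theory.
\end{proof}

\subsection{Irreducibility}

\begin{theorem}\label{thm:irreducible}
If $\HO$ is non-empty, then it is irreducible.
\end{theorem}

\begin{proof}
Let $X$ be an irreducible component of $\HO$, and let $\ov X$ be its closure in $M$. By Proposition~\ref{prop:local}, $\dim\ov X=m$. It suffices to show that every $\cF\in\HO$ lies in $\ov X$.

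\smallskip
\emph{Step 1: a projective family.}
By Lemma~\ref{lem:family} in the appendix, there are an irreducible projective variety $Y$ and a $Y$-flat family $\EE$ of semistable sheaves on $Z$ whose classifying map is a generically finite surjection $f\colon Y\to\ov X$. Let $p$ and $q$ be the projections from $Y\times Z$ to $Y$ and $Z$. For a coherent sheaf $\cG$ on $Z$, put
\[
K(\cG)=Rp_*R\sHom(\EE,q^*\cG).
\]
This is a perfect complex whose formation commutes with base change, and its derived fibre at $y$ computes $\Ext^\bullet(\EE_y,\cG)$. If $\Ext^2(\EE_y,\cG)=0$ for all $y$, then $K(\cG)$ is represented by a complex of vector bundles in degrees $0$ and $1$, because $Y$ is projective. In that case the cokernel $\cH^1K(\cG)$ also commutes with base change, and its fibres are the spaces $\Ext^1(\EE_y,\cG)$. By Lemma~\ref{lem:ext}(2), this applies to $T$ and to every $\cF\in\HO$.

By Lemma~\ref{lem:ext}(3), the sheaf $\cH^1K(T)$ is locally free of rank $z$ on the dense open set $f^{-1}(X)$. It thus defines a rational section of its Grassmannian of rank $z$ locally free quotients, which is projective over $Y$. Replace $Y$ by a projective resolution of the closure of this section, and pull back $\EE$. Now $Y$ is smooth of dimension $m$, and there is a surjection
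\[
\cH^1K(T)\twoheadrightarrow Q
\]
onto a vector bundle of rank $z$. Fix a line bundle $N$ such that $Q\otimes N^{-1}$ is globally generated. The data $Y$, $\EE$, $Q$ and $N$ stay fixed from now on.

\smallskip
\emph{Step 2: the complex attached to a point.}
Let $\cF\in\HO$, and represent $K(\cF)$ by a map of vector bundles $a\colon V^0\to V^1$. The map $\cF\to T$ of \eqref{eq:restriction} gives
\[
b\colon V^1\twoheadrightarrow\cH^1K(\cF)\longrightarrow\cH^1K(T)\twoheadrightarrow Q,
\qquad ba=0 .
\]
Lemma~\ref{lem:ext}(3), applied at a point of $f^{-1}(X)$, and \eqref{eq:zm} give
\[
\rk V^1-\rk V^0-\rk Q=r^2\deg L-z=m-2 .
\]
For every $y\in Y$ we have $\ker a_y=\Hom(\EE_y,\cF)$. By Lemma~\ref{lem:ext}(2), $\Coker b_y$ is a quotient of $\Hom(\cF,\EE_y)^*$. Since $\cF$ is stable, $\EE_y\cong\cF$ if and only if $f(y)=\cF$. So Lemma~\ref{lem:ext}(1) shows that Lemma~\ref{lem:chern} applies with $S=f^{-1}(\cF)$, whenever this fibre is finite.

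\smallskip
\emph{Step 3: comparison.}
By Grothendieck--Riemann--Roch,
\[
\ch(V^0-V^1)=p_*\bigl(\ch(\EE^\vee)\cdot q^*(\ch(\cF)\td(Z))\bigr)\in H^*(Y,\mathbb Q),
\]
where $\EE^\vee$ is the derived dual. By \eqref{eq:ch}, this class is the same for all $\cF\in\HO$. Rational Chern classes are determined by the Chern character, so the number
\[
\delta=\int_Yc_m(V^1-V^0-Q+N)
\]
is also independent of $\cF$. For a general $\cF\in X$ the fibre $f^{-1}(\cF)$ is finite and non-empty, so $\delta>0$. If some $\cF\in\HO$ lay outside $\ov X$, its fibre would be empty and we would get $\delta=0$. Hence $\HO\subset\ov X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The locus $\HO$ is irreducible by Theorem~\ref{thm:irreducible}, so it is a symplectic leaf by Corollary~\ref{cor:leaves}. By Proposition~\ref{prop:local}(2) its closure is $\HObar$, which is therefore irreducible as well.
\end{proof}

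\begin{remark}
The same proof applies to poles of higher order. For any effective divisor $D$ of degree $n\geq1$, take $G=\GL_r(\sO_D)$ and replace the tuple of residues by the polar part $\Phi|_D\in\mathfrak{gl}_r\otimes H^0(L|_D)$. Let $\fR$ be the hyperplane on which the residues of the trace sum to zero, and let $\cO\subset\fR$ be a $G$-orbit. The sheaf $T=\cF|_\Delta$ again depends only on $\cO$, and $\dim\End(T)=nr^2-\dim\cO$. No other change is needed.
\end{remark}

\appendix
\section{Families of semistable sheaves}

The moduli space $M$ need not carry a universal family. The following general lemma is a substitute, valid for any polarized projective variety $(Z,H)$ and any Hilbert polynomial $P$. It is a special case of \cite[Theorem~1.1]{BES24}, but we give a direct proof. The device of removing stabilizers by an auxiliary projective factor is familiar from \cite{Ses72} and from the stable pairs of \cite{JS12}.

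\begin{lemma}\label{lem:family}
Let $\ov X\subset M$ be an irreducible closed subvariety containing a stable sheaf. Then there are an irreducible projective variety $Y$ and a $Y$-flat family of semistable sheaves on $Z$ whose classifying map is a generically finite surjection $Y\to\ov X$.
\end{lemma}

\begin{proof}
Recall the construction of $M$ from \cite[Section~4.3]{HL10}. For $\ell\gg0$ and $V=\C^{P(\ell)}$, there is a $\GL(V)$-invariant closed subscheme $\ov R\subset\Quot(V\otimes\sO_Z(-\ell H),P)$ with an ample $\SL(V)$-linearized line bundle $\Theta$, such that $M=\ov R/\!\!/\SL(V)$. The semistable points of $\ov R$ are the quotients $\cE$ that are semistable and for which $V\to H^0(\cE(\ell H))$ is bijective. Such a point is stable if $\cE$ is stable, and its stabilizer in $\GL(V)$ is $\Aut(\cE)$.

Let $\PP(V)$ be the space of lines in $V$. Let $W\subset\ov R\times\PP(V)$ be the semistable locus for $\Theta^{e}\boxtimes\sO(1)$, where $e\gg0$. By \cite[Theorem~2.1]{Rei89}, every point of $W$ lies over a semistable point of $\ov R$, and every point over a stable point of $\ov R$ belongs to $W$.

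We claim that $\PGL(V)$ acts freely on $W$. First let $w=(x,[v])\in W$ have closed orbit in $W$, and let $\cE$ be the sheaf at $x$. The stabilizer of $w$ in $\PGL(V)$ is reductive, and it is isomorphic to $\{h\in\Aut(\cE)\mid hv=v\}$. If it is non-trivial, it contains a semisimple element $h\neq1$. The splitting $\cE=\ker(h-1)\oplus\im(h-1)$ then gives $V=V'\oplus V''$ with $v\in V'$ and $V''\neq0$. Consider the one-parameter subgroup of $\SL(V)$ with weight $\dim V''$ on $V'$ and weight $-\dim V'$ on $V''$. It fixes $x$ and $w$. Both points are semistable, so it acts trivially on the lines $\Theta_x$ and $\Theta_x^{e}\otimes(\C v)^*$. Hence it fixes $v$, which contradicts $\dim V''>0$.

Thus the closed orbits in $W$ are free. A non-closed orbit would have a closed orbit of smaller dimension in its closure, which is now impossible. So all orbits are closed and free, and the claim follows.

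By Luna's slice theorem, $W$ is a principal $\PGL(V)$-bundle over the projective scheme $\widehat M=W/\!\!/\SL(V)$. The scalars in $\GL(V)$ act trivially on the tensor product of the universal quotient with $\sO_{\PP(V)}(1)$. This tensor product therefore descends to a flat family of semistable sheaves over $\widehat M$; see \cite[Section~4.2]{HL10} for both steps. Every stable sheaf occurs in this family, so the fibre of the classifying map $\widehat M\to M$ over the generic point of $\ov X$ is non-empty. Take for $Y$ the closure in $\widehat M$ of a closed point of that fibre.
\end{proof}

\begin{thebibliography}{BNR89}

\bibitem[BES24]{BES24} D.~Bejleri, E.~Elmanto and M.~Satriano, \emph{Proper splittings and projectivity for good moduli spaces}, arXiv:2408.11057.

\bibitem[BNR89]{BNR89} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

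\bibitem[Bot95]{Bot95} F.~Bottacin, \emph{Symplectic geometry on moduli spaces of stable pairs}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 391--433.

\bibitem[BR94]{BR94} I.~Biswas and S.~Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. (2) \textbf{49} (1994), 219--231.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

\bibitem[ES93]{ES93} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. \textbf{441} (1993), 33--44.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

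\bibitem[Hit87]{Hit87} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JS12]{JS12} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012), no.~1020.

\bibitem[KLS06]{KLS06} D.~Kaledin, M.~Lehn and Ch.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[LL24]{LL24} J.~C.~Lee and S.~Lee, \emph{Generators for the cohomology of the moduli space of irregular parabolic Higgs bundles}, arXiv:2402.05380.

\bibitem[LL26]{LL26} J.~C.~Lee and S.~Lee, \emph{Symplectic leaves of meromorphic Hitchin systems}, arXiv:2606.31123.

\bibitem[Mar94]{Mar94} E.~Markman, \emph{Spectral curves and integrable systems}, Compositio Math. \textbf{93} (1994), 255--290.

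\bibitem[Mar02]{Mar02} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002), 61--82.

\bibitem[Muk87]{Muk87} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res. Stud. Math. \textbf{11} (1987), 341--413.

\bibitem[Nit91]{Nit91} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. (3) \textbf{62} (1991), 275--300.

\bibitem[Rai13]{Rai13} E.~M.~Rains, \emph{Birational morphisms and Poisson moduli spaces}, arXiv:1307.4032.

\bibitem[Rei89]{Rei89} Z.~Reichstein, \emph{Stability and equivariant maps}, Invent. Math. \textbf{96} (1989), 349--383.

\bibitem[Ses72]{Ses72} C.~S.~Seshadri, \emph{Quotient spaces modulo reductive algebraic groups}, Ann. of Math. (2) \textbf{95} (1972), 511--556.

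\bibitem[Shu26]{Shu26} C.~Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

\bibitem[Sim94]{Sim94} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 47--129, and \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
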